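\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\udot}{{}^{\textstyle .}}
\newcommand{\bG}{\mathbf G}
\newcommand{\tG}{\widetilde{\mathbf G}}
\newcommand{\bT}{\mathbf T}
\newcommand{\Lie}{\mathfrak L}
\newcommand{\F}{\mathbb F}
\newcommand{\ty}[1]{\mathsf{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title[Maximal subgroups of ${}^2E_6(2)$]{A short determination of the maximal subgroups of ${}^2E_6(2)$ and its automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the maximal subgroups of the almost simple groups with socle
${}^2E_6(2)$ by an argument that can be checked by hand from standard tables.
Most simple subgroups are dealt with by the Hermitian and cubic forms on the
$27$-dimensional module over $\F_4$. Only $L_2(13)$, $G_2(3)$, $O_7(3)$ and
$Fi_{22}$ have to be classified up to conjugacy.
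\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $G={}^2E_6(2)$, of order $2^{36}.3^9.5^2.7^2.11.13.17.19$, and let
$\Gamma=\mathrm{Aut}(G)=G.S_3$. The Atlas \cite{Atlas} lists the maximal
subgroups of the groups between $G$ and $\Gamma$ without proof. With the small
corrections made by Wilson \cite{W}, the result is as follows.

\begin{theorem}\label{main}
Let $G\le A\le\Gamma$. The maximal subgroups of $A$ not containing $G$ are the
groups $N_A(H)=H.(A/G)$, for the pairs $H$, $A$ in Table~\ref{max}.
Each pair gives one conjugacy class in $A$, except that $G$ has three classes
of $F_4(2)$ and three of $Fi_{22}$.
\end{theorem}

\begin{table}[ht]
\caption{\label{max}The maximal subgroups}
$$\begin{array}{lll}
H&\mbox{Description in $G$}&A\\\hline
2^{1+20}{:}U_6(2)&\mbox{parabolic}&\mbox{all}\\
2^{8+16}{:}O_8^-(2)&\mbox{parabolic}&\mbox{all}\\
2^{2+9+18}{:}(L_3(4)\times S_3)&\mbox{parabolic}&\mbox{all}\\
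2^{3+4+12+12}{:}(A_5\times L_3(2))&\mbox{parabolic}&\mbox{all}\\
S_3\times U_6(2)&N(3A)&\mbox{all}\\
(3\times O_8^+(2){:}3){:}2&N(3B)&\mbox{all}\\
3^{1+6}{:}2^{3+6}{:}3^2{:}2&N(3C)&\mbox{all}\\
3^2{:}Q_8\times U_3(3){:}2&N(3B^2)&\mbox{all}\\
(L_3(2)\times L_3(4)){:}2&N(R)&\mbox{all}\\
O_{10}^-(2)&C(3D)&\mbox{all}\\
U_3(8){:}3&C(3G)&\mbox{all}\\
F_4(2)&C(2D)&G,\ G.2\\
Fi_{22}&&G,\ G.2\\
O_7(3)&&G.2\\
{}^3D_4(2){:}3&C(3E)&G.3,\ G.S_3\\
3^5{:}O_5(3){:}2&N(T)&G.3,\ G.S_3\\\hline
\end{array}$$
\end{table}

Two proofs are available. Wilson's \cite{W} finds the simple subgroups from
structure constants, machine enumeration of thousands of generating pairs, and
results on subgroups of the Monster and the Baby Monster. Craven \cite{C} treats
${}^2E_6(q)$ for all $q$. He relies on the general classification of maximal
subgroups that are not almost simple or that come from positive-dimensional
subgroups, on several long papers about simple subgroups, among them
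\cite{CM,Lit}, and on machine computation.

The proof below uses none of these classification results and needs no new machine
computation. We assume the classification of finite simple groups, general theory of
algebraic groups, and tabulated data: centralizers and familiar subgroups,
$2$-modular representations of small degree, and a few first cohomology groups.
As in \cite{W}, we quote Fischer's embedding of $Fi_{22}$ in $G$. We do not
recover Wilson's additional lists of conjugacy classes of non-maximal simple subgroups.

The saving comes from the Hermitian form on the $27$-dimensional module. A simple
subgroup with a trivial composition factor but no fixed vector must have a totally
isotropic submodule, so only modules of dimension at most $13$ matter. Where
counting does not finish the argument, the cubic form does.

Several ideas are borrowed. The outline of the local analysis, and the use of
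centralizers of elements of orders $5$ and $7$ for products of simple groups, follow
\cite{W}. Studying subgroups through the cubic form is Aschbacher's method \cite{Asch}.
Finding fixed vectors from composition factors, cohomology and projective modules
is the method of \cite{CM,Lit}, and replacing an element by a torus with the same
eigenspaces comes from \cite{LS}. The group $3^3$ of Lemma~\ref{jordan} is the
well-known exotic one \cite{CLSS}, and $3$-local recognition of $Fi_{22}$ is also
familiar; see \cite{PSS}.

Section~\ref{known} collects the data. Sections~\ref{pne3} and \ref{3local} treat
local subgroups, and Section~\ref{fischer} deduces the classification of $O_7(3)$
and $Fi_{22}$. Sections~\ref{reduce} and \ref{types} reduce the problem to a list
of simple groups, which are dealt with in Sections~\ref{split}, \ref{covers} and
\ref{last}. Maximality is settled in Section~\ref{conclusion}.
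Finite groups and their classes have their Atlas names, so $O_n^\epsilon(q)$ is
the simple group. Types of algebraic groups are printed as $\ty{A_5T_1}$, and so on.

\section{The known subgroups and the minimal module}\label{known}
Let $k=\overline{\F}_2$. Let $\bG$ and $\tG$ be the adjoint and simply connected
groups of type $\ty{E_6}$ over $k$, and let $Z=Z(\tG)$, of order $3$. Choose a
Frobenius map $\sigma$ with $\bG_\sigma=G.3$ and $\tG_\sigma=3\udot G$. Then
$\Gamma$ is the centralizer of $\sigma$ in the algebraic automorphism group $\bG.2$.
We write $\hat X$ for the preimage in $3\udot G$ of $X\le G$.

\subsection{Centralizers}
Table~\ref{cent} lists the subgroups of prime order in $\Gamma$, other than those
generated by involutions of $G$; see \cite{Atlas}, \cite{AS} and \cite[Chapter 4]{GLS}.
The classes $2D$, $2E$ and $3D$ to $3G$ are outer. The last column is explained below.

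\begin{table}[ht]
\caption{\label{cent}Elements of prime order}
$$\begin{array}{lll|llll}
x&C_{\bG}(x)^\circ&C_G(x)&x&C_{\bG}(x)^\circ&C_G(x)&f(x)\\\hline
2D&\ty{F_4}&F_4(2)&5&\ty{A_3T_3}&5\times A_8&7\\
2E&&[2^{15}]{:}S_6(2)&7A&\ty{A_2^2T_2}&7\times L_3(4)&9\\
3A&\ty{A_5T_1}&3\times U_6(2)&7B&\ty{A_2T_4}&7\times L_3(2)&3\\
3B&\ty{D_4T_2}&3\times O_8^+(2){:}3&11&\ty{A_1T_5}&11\times S_3&2\\
3C&\ty{A_2^3}&3^{1+6}{:}2^{3+6}{:}3^2&13&\ty{T_6}&13&3\\
3D&\ty{D_5T_1}&O_{10}^-(2)&17&\ty{T_6}&17&3\\
3E&\ty{D_4T_2}&{}^3D_4(2){:}3&19&\ty{T_6}&19&0\\
3F&\ty{A_4A_1T_1}&S_3\times U_5(2)\\
3G&\ty{A_2^3}&U_3(8){:}3\\\hline
\end{array}$$
\end{table}

The Lie algebra $\Lie$ of $\bG$ is self-dual, and
$\dim C_{\bG}(X)=\dim C_\Lie(X)$ if $X$ has odd order. So its Brauer character
takes the values $15,6,-3,1,0$ on the classes $3A,3B,3C,7B,13$ respectively.

\subsection{Subgroups}
We need the following standard subgroups \cite{Atlas,TFSG}.
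\begin{itemize}
\item There are three classes of $\sigma$-stable subgroups $\ty{A_2^3}$. Two appear
in Table~\ref{cent}. The third gives $N_G(R)=(R\times L_3(4)){:}2$, where
$R\cong L_3(2)$ is generated by long root subgroups. The $7$-elements of $R$ are
in $7A$, and those of $L_3(4)$ are in $7B$.
\item A maximal torus on which $\sigma$ acts as $t\mapsto t^{-2}$ meets $G.3$ in
$3^6$, and meets $G$ in $T=3^5$, with $N_G(T)=3^5{:}O_5(3){:}2$. The orthogonal space
$T$ is the root lattice modulo three times the weight lattice. The roots give the
$36$ points of type $3A$, the other $45$ non-singular points have type $3B$, and the
$40$ singular points have type $3C$. The group $\hat T$ is elementary abelian, so all
elements of order $3$ in $G$ lift to elements of order $3$.
\item A subgroup $\ty{A_2G_2}$ gives $3^2{:}Q_8\times U_3(3){:}2$ in $G$, and
$3^2{:}2A_4\times U_3(3){:}2$ in $G.3$. The normal $3^2$ has non-abelian preimage.
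\item $N_\Gamma(3E)={}^3D_4(2){:}3\times S_3$, where the involutions of $S_3$ are
in $2D$. It contains $N_\Gamma(13)=13{:}12\times S_3$.
\item $G$ has a subgroup $Fi_{22}$. This has two classes of subgroups $O_7(3)$,
which are maximal and are interchanged by the outer automorphism. Also
$\mathrm{Aut}(Fi_{22})>\mathrm{Aut}(G_2(3))>\mathrm{Aut}(L_2(13))$ \cite{Atlas,KW}.
\end{itemize}

\subsection{The module}
We recall some facts from \cite{Asch} and \cite[Chapter 4]{TFSG}; see also \cite{BSW}.
The group $3\udot G$ acts on a $27$-dimensional space $V$ over $\F_4$, preserving a
non-degenerate Hermitian form, so $V^*$ is the Galois conjugate $\bar V$.
On $V_k=V\otimes k$ the group $\tG$ preserves a cubic form $\det$. Its derivative is
a quadratic map $v\mapsto v^\#$ from $V_k$ to $V_k^*$, and there is a similar map
in the other direction. The product $v\times w=(v+w)^\#+v^\#+w^\#$ is bilinear and
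alternating, and
\begin{equation}\label{adj}
v^{\#\#}=\det(v)v,\qquad v^\#\times(v\times w)=\det(v)w+\langle v^\#,w\rangle v.
\end{equation}
A subspace is \emph{white} if $\#$ vanishes on it. The stabilizer in $\bG$ of a non-zero
white subspace is a proper parabolic subgroup. The points with $\det\ne0$ form one
orbit, and their stabilizers are the subgroups $\ty{F_4}$ that centralize graph involutions.

If $X_1,X_2,X_3$ are the natural modules for the factors of $\ty{A_2^3}$, then
\begin{equation}\label{three}
\begin{gathered}
V_k=(X_1\otimes X_2^*)\oplus(X_2\otimes X_3^*)\oplus(X_3\otimes X_1^*),\\
\det(a,b,c)=\det a+\det b+\det c+\mathrm{tr}(abc).
\end{gathered}
\end{equation}
We list composition factors by dimension, with exponents for multiplicities. They are
$1^3,8^3$ for $\ty{D_4}$, and $1^2,5^3,10$ for $U_5(2)$. These three restrictions
give the dimension $f(x)$ of the fixed space on $V$ of an element $x$ of prime order
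at least $5$, as shown in Table~\ref{cent}. A lift of a $3A$ element has eigenspaces of
dimensions $15,6,6$. For $3B$ and $3C$ the dimensions are $9,9,9$. Hence
\begin{equation}\label{order3}
\mbox{an element of order $3$ with real trace on $V$ has trace $9$ or $0$,}
\end{equation}
and its fixed space has dimension $15$ or $9$ accordingly. Here and below, traces
are Brauer character values.

An irreducible submodule $W$ for any subgroup is either non-degenerate or
totally isotropic. In the second case $V/W^\perp\cong\bar W^*$ is a further composition
factor. So \emph{if $V$ has only one composition factor of dimension $\dim W$,
then $W$ splits off}.

\section{Local subgroups for $p\ne3$}\label{pne3}
From now on $M$ is a maximal subgroup of $A$ not containing $G$. If $M$ normalizes a
non-trivial subgroup $X$ of $\Gamma$ not containing $G$, then $M=N_A(X)$. Call $M$
\emph{known} if $M\cap G$ is one of the groups in Table~\ref{max}. Our main task is
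to prove that $M$ is known.

If $M$ normalizes a non-trivial $2$-subgroup of $G$, then it is known, by the
Borel--Tits theorem and the fact that $\Gamma$ fixes every class of parabolic subgroups.
If $M$ normalizes a subgroup of order $2$ or $3$ in $\Gamma$, it is known by
Table~\ref{cent}. Indeed, $C_G(2E)$ has a non-trivial normal $2$-subgroup,
$O_3(C_G(3F))$ has order $3$, and the other cases are listed in Table~\ref{max}.

Suppose that $M$ normalizes an elementary abelian $p$-subgroup $E\ne1$ of $G$, with
$p\ge5$. If $E$ has type $7A$, then $M$ normalizes $C_G(C_G(E)')$, which is conjugate
to $R$. If $|E|=11$ or $25$, then $O_3(C_G(E))$ has order $3$. In the remaining
cases, $5$, $7B$, $7^2$, $13$, $17$ and $19$, the group $C_G(E)$ lies in $O_{10}^-(2)$,
${}^3D_4(2)$ or $U_3(8)$. So $C_{G.3}(E)=3\times C_G(E)$, and $O_3(C_{G.3}(E))$ has
order $3$. In every case $M$ is known.

\section{The $3$-local subgroups}\label{3local}
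We sort the elementary abelian $3$-subgroups $E$ of $G$ by their preimages $\hat E$.

\subsection{Non-abelian preimage}
\begin{lemma}\label{nonab}
Suppose that $E\cong3^2$ and $\hat E$ is non-abelian. Then either $E$ has exactly one
subgroup of type $3B$, or $E$ is $3B$-pure. The groups of the second kind form one
class, with normalizer $3^2{:}Q_8\times U_3(3){:}2$.
\end{lemma}
\begin{proof}
Write $E=\langle x,y\rangle$. A lift $\hat x$ is conjugate to its multiples by $Z$,
so its eigenspaces have equal dimensions and $x\notin3A$. If $E$ has $b$ subgroups of
type $3B$, the traces on $\Lie$ therefore give $\dim C_{\bG}(E)=6+2b$.

The element $y$ lies outside $C_{\bG}(x)^\circ$, which is the image of $C_{\tG}(\hat x)$.
If $x\in3C$, then $y$ permutes the factors of $\ty{A_2^3}$ cyclically, so the dimension
is $8$ and $b=1$. If no such $x$ exists, then $b=4$, the dimension is $14$, and $y$
induces a triality automorphism of $\ty{D_4}$ with centralizer $\ty{G_2}$. There is
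one class of such subgroups $E$ in $\langle x\rangle\times O_8^+(2){:}3$, and
$C_{\bG}(E)=E\times\ty{G_2}$. As $N_{G.3}(E)$ preserves the commutator map of $\hat E$,
it induces at most $SL_2(3)$ on $E$. So it is the group
$3^2{:}2A_4\times U_3(3){:}2$ of Section~\ref{known}.
\end{proof}

\subsection{Abelian preimage}
The centralizer in $3\udot G$ of a lift of a $3A$ or $3B$ element is
$3\times SU_6(2)$ or $3^2\times O_8^+(2)$. An elementary abelian $3$-subgroup of
$SU_6(2)$ is diagonal in an orthonormal basis, and one of $O_8^+(2)$ stabilizes four
mutually orthogonal anisotropic $2$-spaces. So each of these centralizers has a single
class of maximal elementary abelian $3$-subgroups, and we have the following.

\begin{lemma}\label{toral}
If $\hat E$ is abelian and $E$ contains a $3A$ or $3B$ element, then $E$ is conjugate
to a subgroup of $T$.
\end{lemma}

Now let $E$ be $3C$-pure, with $\hat E$ abelian. Then $\dim C_{\bG}(E)=81/|E|-3$, so
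$|E|\le27$. Suppose that $E=\langle x,y\rangle$ has order $9$. The group
$C_{\tG}(\hat x)$ is the quotient of $SL_3(k)^3$ by the scalars $(\lambda,\lambda,\lambda)$.
Since $\dim C_{\bG}(E)=6$, the three components of $\hat y$ are regular, and so are
conjugate to $\mathrm{diag}(1,\omega,\omega^2)$, where $\omega$ has order $3$.
Thus $E$ is unique up to conjugacy in $\bG$, and
$$C_{\tG}(\hat E)=\bT\langle n\rangle,$$
where $\bT$ is a maximal torus and the components of $n$ are cyclic permutation matrices.
The image $w$ of $n$ in the Weyl group satisfies $w^2+w+1=0$. So all elements of $\bT n$
are conjugate under $\bT$, and $C_{\bT}(n)$ has order $\det(1-w)=27$ and equals $\hat E$.

Call $F\le G$ a \emph{Jordan subgroup} if $\hat F=\langle\hat E,n'\rangle$ for some such
$E$ and some $n'\in\bT n$. We have shown that Jordan subgroups are conjugate in $\bG$,
that $C_{\tG}(\hat F)=\hat F$, and that every $3C$-pure $3^3$ with abelian preimage is a
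Jordan subgroup.

In any subgroup $O_7(3)$ of $G$, the normal $3^3$ of the parabolic subgroup
$3^{3+3}{:}L_3(3)$ is a Jordan subgroup. For its subgroups of order $3$ are all conjugate
under $L_3(3)$, so the commutator form, being degenerate, is zero. And it is $3C$-pure by
Lemma~\ref{toral}, since every $3$-space in $T$ has a singular point. Fix one such group
$F_0$, with parabolic subgroup $N_0$.

\begin{lemma}\label{jordan}
If $F$ is a Jordan subgroup, then $N_{\bG}(F)'\cong N_0$ has index at most $2$ in
$N_{\bG}(F)$. Either $F$ is conjugate to $F_0$ in $G.3$, or $N_\Gamma(F)$ centralizes a
non-trivial element of $F$.
\end{lemma}
\begin{proof}
The group $N_{\tG}(\hat F)/\hat F$ acts faithfully on $\hat F$ and trivially on $Z$, so
embeds in $3^3{:}GL_3(3)$. Hence $|N_{\bG}(F)|$ divides $2|N_0|$, and the first claim follows.

Write $\hat F=g\hat F_0g^{-1}$ with $g\in\tG$. As $\sigma$ fixes $\hat F$ and $\hat F_0$
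pointwise, $c=g^{-1}\sigma(g)$ centralizes $\hat F_0$, so lies in it. If $c\in Z$, the image
of $g$ is in $G.3$. Otherwise $\sigma$ acts on $N_{\bG}(F)'=gN_0g^{-1}$ as conjugation by
$gcg^{-1}$, whose image is a non-trivial element of $F$. No other element of $F$ acts in this
way, so $N_\Gamma(F)$ fixes it.
\end{proof}

\subsection{Normalizers}
\begin{lemma}\label{3loc}
If $M$ normalizes a non-trivial $3$-subgroup of $G$, then $M$ is known or normalizes a
$G.3$-conjugate of $F_0$.
\end{lemma}
\begin{proof}
Let $E$ be a minimal such subgroup, so that $M$ acts irreducibly on $E$. We may assume that
$|E|\ge9$. The commutator form on $E$ is non-degenerate or zero.

If it is non-degenerate, then $E$ contains a $3B$ element $x$, by Lemma~\ref{nonab}.
The derived group of $C_{3\udot G}(\hat x)=3^2\times O_8^+(2)$ does not contain $Z$, so
$C_{\hat E}(\hat x)$ is abelian and $|E|=9$. By irreducibility and Lemma~\ref{nonab},
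$M$ is known. So assume that $\hat E$ is abelian.

Suppose that $E$ is not $3C$-pure, and take $E\le T$. The quadratic form on $T$ is determined
by the conjugacy classes, so $M$ preserves its restriction to $E$, which is therefore
non-degenerate. The roots of $\mathbf C=C_{\bG}(E)^\circ$ are those in $E^\perp$.
If $|E|\ge27$, they are orthogonal to one another (up to sign), because a subsystem $\ty{A_2}$ spans a
degenerate $2$-space. Then $3^6$ is a normal Sylow subgroup of $\mathbf C_\sigma$, and $M$
normalizes $T$. If $|E|=9$, then $E$ is anisotropic, as a hyperbolic plane has just one
point of type $3A$. So $E$ has two points of type $3A$, given by orthogonal roots, and
$\mathbf C=\ty{A_3T_3}$. Each of these points determines the subgroup $\ty{A_1}$ that commutes
with the $\ty{A_5}$ in its centralizer. Hence $M$ normalizes $\ty{A_1A_1A_3T_1}$, and the
subgroup of order $3$ in its central torus.

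Finally let $E$ be $3C$-pure. If $|E|=27$, apply Lemma~\ref{jordan}. If $|E|=9$, let $\bT$ and
$w$ be as above. Then $\sigma$ acts on $\bT$ as $-2w'$ for some $w'$ in the Weyl group, and
$w'\in\langle w\rangle$ because $\sigma$ centralizes $\hat E$. If $w'=1$, then $M$ normalizes
a conjugate of $T$. Otherwise $|\bT_\sigma|=\det(1+2w')=27$, so $\bT_\sigma=\hat E$.
By Lang's theorem $\sigma$ fixes an element of $\bT n$. Thus $C_{3\udot G}(\hat E)/Z$ is a
Jordan subgroup normalized by $M$, and Lemma~\ref{jordan} applies again.
\end{proof}

\section{Subgroups isomorphic to $O_7(3)$ or $Fi_{22}$}\label{fischer}
Let $P$ be a Sylow $3$-subgroup of $N_G(T)$, and so of $G$. An elementary abelian subgroup of
order $3^r>1$ in $O_5(3)$ has fixed space of dimension at most $4-r$ on $T$. So $T$ is the unique
largest elementary abelian subgroup of $P$. In particular $N_G(P)\le N_G(T)$.

\begin{lemma}\label{o7}
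There are three classes of $O_7(3)$ and three classes of $Fi_{22}$ in $G$, and $\Gamma/G$ acts
as $S_3$ on each set of three. These subgroups are self-normalizing in $G$, and
$N_\Gamma(Fi_{22})=\mathrm{Aut}(Fi_{22})$. Each of $N_\Gamma(F_0)$ and $N_{G.2}(T)$ normalizes
a subgroup $O_7(3)$.
\end{lemma}
\begin{proof}
A subgroup $O\cong O_7(3)$ has order divisible by $3^9$, so we may suppose that $P\le O$.
Then $O$ is generated by its parabolic subgroups $3^5{:}O_5(3){:}2$ and $3^{3+3}{:}L_3(3)$
containing $P$. The first is $N_G(T)$, and the second is $N_{\bG}(F)'$ for a Jordan subgroup
$F$. Thus $F$ determines $O$: take any Sylow $3$-subgroup of $N_{\bG}(F)'$, and adjoin the
normalizer of its elementary abelian $3^5$.

By Lemma~\ref{jordan}, $F$ is conjugate to $F_0$ in $G.3$, and $N_{G.3}(F)\le G$. So the
subgroups $O$ are all conjugate in $G.3$, and $N_\Gamma(O)=O\,N_\Gamma(F)$ meets $G.3$ inside $G$.
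Hence they form three classes in $G$, permuted as $S_3$. Since $N_G(P)\le O$, the group $O$ is
self-normalizing, and $P$ lies in exactly one member $O_i$ of each class ($i=1,2,3$).
By the Frattini argument $N_\Gamma(P)$ acts as $S_3$ on $\{O_1,O_2,O_3\}$, and
$N_{G.2}(T)=N_G(T)N_{G.2}(P)$ normalizes one of the $O_i$.

A subgroup $Fi_{22}$ containing $P$ contains exactly two of the $O_i$, and is generated by them.
One such subgroup exists, so they are precisely the three groups $\langle O_i,O_j\rangle$.
As they contain $N_G(P)$, they are self-normalizing and no two are conjugate in $G$.
Their centralizers in $\Gamma$ are trivial, by the orders of the centralizers of elements of prime order.
\end{proof}

A minimal $M$-invariant soluble subgroup of $\Gamma$ either is elementary abelian and lies in $G$,
or has order $2$ or $3$. So the last three sections give the following.

\begin{theorem}\label{local}
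If $M$ normalizes a non-trivial soluble subgroup of $\Gamma$, then $M$ is known.
\end{theorem}

\section{Reduction to simple subgroups}\label{reduce}
Suppose, until the end of Section~\ref{last}, that $M$ is not known, and let $S$ be the socle of
$M\cap G$. By Theorem~\ref{local}, $S$ is a non-trivial direct product of non-abelian simple groups.
The group $C_G(S)$ lies in $M\cap G$, so is trivial. Then $C_\Gamma(S)$ is soluble, and so
\begin{equation}\label{trivcent}
C_\Gamma(S)=1.
\end{equation}

A subgroup of $\bG$ is \emph{completely reducible} if it lies in a Levi factor of every parabolic
subgroup that contains it. We use two general facts.
\begin{itemize}
\item A finite subgroup $X$ that is not completely reducible lies in a proper parabolic subgroup
invariant under all algebraic automorphisms and Frobenius maps that stabilize $X$
(\cite[Proposition 2.2]{LMS} with \cite[Theorem 3.1]{BMR}).
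\item A subgroup of a Levi subgroup is completely reducible there if and only if it is so in
$\bG$ \cite{BMR}.
\end{itemize}
By the first fact and Theorem~\ref{local}, every normal subgroup of $M$ contained in $G$ is completely
reducible.

\begin{lemma}
$S$ is simple.
\end{lemma}
\begin{proof}
Suppose not. Each simple factor contains an element of prime order at least $5$, with insoluble
centralizer. By Table~\ref{cent}, the product of the other factors embeds in $A_8$ or $L_3(4)$.
So $S=Y_1\times Y_2$, with each factor one of $A_5,\dots,A_8$, $L_3(2)$, $L_3(4)$.

Suppose that each $Y_i$ contains an element $x_i$ of order $5$. An element of order $5$ in
$D=O_{10}^-(2)$ with $6$-dimensional fixed space has centralizer $5\times O_6^+(2)$ in $D$, and this
is its full centralizer in $G$. We may take $x_1$ to be such an element. Then $x_2\in O_6^+(2)$ is
another. So $S\le D$, contrary to (\ref{trivcent}).

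We may therefore take $Y_1\cong L_3(2)$. If $7$ divides $|Y_2|$, then one factor contains $7B$
elements, and the other is conjugate to $R$ and is normal in $M$. Otherwise $Y_1$ is normal in $M$,
and centralizes an element of order $5$. So it is a completely reducible subgroup of the group
$L_4(2)$ in the Levi subgroup $\ty{A_3T_3}$, and is again conjugate to $R$. In both cases $M$ is known.
\end{proof}

\begin{lemma}\label{key}
\begin{enumerate}
\item[(a)] $S$ lies in no proper parabolic subgroup of $\bG$.
\item[(b)] $S$ stabilizes no $1$-space of $V_k$ or $V_k^*$.
\item[(c)] If $S$ stabilizes a non-zero subspace $W$ of $V_k$, then $W\times W\ne0$ and $\dim W\ge3$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Otherwise $S$ lies in a proper Levi subgroup, so a $\sigma$-stable maximal torus $\mathbf Y$ of
$C_{\bG}(S)$ is non-trivial. Now $|\mathbf Y_\sigma|=\prod|2-\epsilon_i|$ for some roots of unity
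$\epsilon_i$. By (\ref{trivcent}) all $\epsilon_i$ are $1$, so $\mathbf Y$ is split. Hence $S$ lies
in a Levi subgroup of $G$, and so in $U_6(2)$, $L_3(4)$, $O_8^-(2)$ or $A_5\times L_3(2)$.
The first two centralize a $3A$ element and the last two a $3D$ element, contrary to (\ref{trivcent}).

(b) As $V^*\cong\bar V$, it is enough to consider $V_k$. Let $C$ be the fixed space of the perfect
group $\hat S'$, and suppose that $0\ne v\in C$. If $\det(v)=0$, then by (\ref{adj}) one of $v$, $v^\#$
spans a white point, contrary to (a). A cubic form has a non-trivial zero on every $2$-space, so
$\dim C=1$. Thus $S$ lies in exactly one conjugate of $\ty{F_4}$, which must be $\sigma$-stable.
The unique graph involution that centralizes it is then in $\Gamma$, contrary to (\ref{trivcent}).

(c) By (b), $\dim W\ge2$. Suppose that $W\times W=0$. The second identity in (\ref{adj}), with $v,w$
independent, shows that $\det$ vanishes on $W$. The map $\#$ is additive on $W$, so its image is a
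subspace, and this is white by the first identity. So either $W$ or $W^\#$ is a non-zero white subspace,
contrary to (a). If $\dim W=2$, then $W\times W$ contradicts (b).
\end{proof}

\section{The possible isomorphism types}\label{types}
The simple groups of order dividing $|G|$ can be read from \cite[Table 1]{Zav}. Since $G$ has no element
of order $25$ or of order greater than $35$, it contains none of
$$A_{14},\ L_2(49),\ L_2(64),\ L_3(9),\ L_3(16),\ L_4(4),\ U_4(8),\ S_4(8),\ S_6(3).$$
Five more are excluded by the action on $V$.
\begin{itemize}
\item For $L_2(19)$, the value $f(19)=0$ allows only composition factors $9$ and $18$. On these an
element of order $5$ has fixed spaces of dimensions $1$ and $4$, contrary to $f(5)=7$. This also
excludes $J_3$, which contains $L_2(19)$.
\item For $U_3(4)$, the irreducible modules over $\F_4$ that could occur are $1,6,8,18$, on which an
element of order $13$ has fixed spaces of dimensions $1,0,2,0$. The two modules $8$ are interchanged by
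$W\mapsto\bar W^*$, so occur equally often. As $f(13)=3$, neither occurs and there are three trivial
factors. An element of order $3$ then has trace $3$, contrary to (\ref{order3}). This also excludes
$G_2(4)$ and $Suz$, which contain $U_3(4)$.
\end{itemize}

Every proper non-abelian simple subgroup of $G$ is therefore in Table~\ref{deg}. The table gives the
dimensions, up to $27$, of the non-trivial irreducible modules \emph{over $\F_4$}. These, and the
character values used below, are taken from \cite{HM,ABC,Lub}.

\begin{table}[ht]
\caption{\label{deg}The remaining simple groups}
$$\begin{array}{ll|ll}
\mbox{Group}&\mbox{Dimensions}&\mbox{Group}&\mbox{Dimensions}\\\hline
O_7(3),\ Fi_{22}&\mbox{none}&L_2(13),\ U_3(3),\ J_2&6,14\\
L_4(3),\ {}^2F_4(2)',\ F_4(2)&26&A_7,\ A_8,\ U_4(2)&4,6,14,20\\
{}^3D_4(2)&24,26&A_6&4,8\\
U_4(3),\ U_6(2),\ J_1&20&A_5&2,4\\
G_2(3)&14&L_2(8)&6,8,12\\
A_{13},\ Sz(8)&12&L_2(16)&4,8,16\\
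L_2(25),\ L_3(3)&12,26&S_4(4)&4,16\\
A_{11},\ A_{12},\ M_{11},\ M_{12},\ O_{10}^-(2)&10,16&L_2(7)&3,8\\
M_{22}&10&L_2(11)&5,10,12\\
A_9&8,20,26&L_2(27)&13\\
A_{10},\ S_8(2)&8,16,26&L_3(4)&8,9\\
O_8^+(2),\ O_8^-(2)&8,26&U_5(2)&5,10,24\\
L_2(17)&8,16&U_3(8)&24,27\\
S_6(2)&6,8,14\\\hline
\end{array}$$
\end{table}

Write $h(W)=\dim H^1(S,W)$. This is zero if $W$ is projective or is outside the principal block.
We also need the following values (see \cite{Alp,JP} and the tables in \cite{CM,Lit}).
\begin{itemize}
\item $h(W)\le1$ for the modules $4$ of $A_6$, $A_8$, $U_4(2)$ and $S_4(4)$, and for the modules $8$ of
$A_9$, $A_{10}$, $L_2(17)$, $S_6(2)$, $S_8(2)$ and $O_8^\pm(2)$.
\item $h(W)=0$ for the modules $5$ of $U_5(2)$, and for the absolutely irreducible modules of $L_2(8)$ and
$L_2(16)$ of dimension greater than $2$.
\end{itemize}

In the next two sections we assume that $S$ is not $L_2(13)$, $G_2(3)$, $O_7(3)$ or $Fi_{22}$, and obtain
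a contradiction.

\section{Simple subgroups that lift to $3\udot G$}\label{split}
Suppose that $\hat S=Z\times S$, and regard $V$ as an $\F_4S$-module. Let $t$ be the number of trivial
composition factors. Let $I$ be a maximal totally isotropic submodule, so that $\dim I\le13$ and
$V/I^\perp\cong\bar I^*$.

\begin{lemma}\label{count}
The sum of $h(W)$ over the composition factors $W$ of $I$ is at least $t/2$.
\end{lemma}
\begin{proof}
By the maximality of $I$, every submodule of $I^\perp/I$ is non-degenerate, so $I^\perp/I$ is semisimple.
Let $J/I$ be its fixed space. Then $J$ has at least $t/2$ trivial factors, and its non-trivial factors are
those of $I$. The function $\dim H^1-\dim H^0$ is subadditive on short exact sequences, and is $-1$ on the
trivial module. It is non-negative on $J$, by Lemma~\ref{key}(b).
\end{proof}

In Subsections~\ref{large} to \ref{sl2} all the dimensions in Table~\ref{deg} are even. So $t$ is odd, and
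$I\ne0$. In particular $V$ has a non-trivial irreducible submodule of dimension at most $13$. This
already excludes $L_4(3)$, ${}^2F_4(2)'$, $F_4(2)$, ${}^3D_4(2)$, $U_4(3)$, $U_6(2)$ and $J_1$.

\subsection{Groups of smallest degree $8$, $10$ or $12$}\label{large}
Here $I$ has exactly one non-trivial factor, of dimension $d$ say, and $V$ has at least two factors of
that dimension.
\begin{itemize}
\item If $d=12$, the factors of $V$ are $1^3,12^2$. In $A_{13}$, $L_2(25)$ and $L_3(3)$ some element of order
$3$ has trace $0$ on the modules $12$, contrary to (\ref{order3}). In $Sz(8)$ an element of order $5$ fixes
no non-zero vector of $12$, contrary to $f(5)=7$.
\item If $d=10$, then $t=7$. All the groups concerned have order divisible by $11$, and $f(11)=2$.
\item If $d=8$, then $t\ge3$, contrary to Lemma~\ref{count}.
\end{itemize}

\subsection{The groups $U_3(3)$, $J_2$, $S_6(2)$, $U_4(2)$, $A_8$, $A_7$ and $A_6$}
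\begin{lemma}\label{six}
For the first five of these groups, $V$ has no irreducible submodule of dimension $6$.
\end{lemma}
\begin{proof}
Let $W$ be one. It is symplectic, and $\Lambda^2W=1\oplus Y$ with $Y$ irreducible of dimension $14$.
By Lemma~\ref{key}, $W\times W\cong Y$, and this submodule splits off from $V^*$. Following $\#$ by the
projection gives an equivariant map $Q\colon W\to Y$ with
$$Q(v+w)=Q(v)+Q(w)+v\times w.$$
There is only one such map, as the difference of two is an $\F_2S$-homomorphism from $W$ to $Y$.
So if $S=U_3(3)$, then $Q$ is equivariant for $G_2(2)$. If $S=J_2$, restrict to $U_3(3)$ and argue in the
same way.

We now have one of $G_2(2)$, $S_6(2)$, $O_6^-(2)$, $O_6^+(2)$ acting on its natural module. In each case
$\F_2^6$ contains independent vectors $v,w$ such that $v$, $w$ and $v+w$ are highest weight vectors, each
fixed by a maximal parabolic subgroup. By Smith's theorem \cite{Smith}, the fixed space on $Y$ of the
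unipotent radical of this parabolic subgroup is the irreducible module for the Levi factor with the
highest weight of $Y$. It has dimension $2$ for $G_2(2)$, and $4$ in the other cases. So the parabolic
subgroup fixes no non-zero vector of $Y$. Hence $Q(v)=Q(w)=Q(v+w)=0$, and $v\times w=0$. But the kernel of
$\Lambda^2W\to Y$ is spanned by a bivector of rank $6$, so does not contain $v\wedge w$.
\end{proof}

This excludes $U_3(3)$ and $J_2$. For $S_6(2)$ it shows that $I$ has a factor $8$, and therefore no other
non-trivial factor. Then $t\ge3$, contrary to Lemma~\ref{count}.

For $A_8=L_4(2)$ and $U_4(2)$ it shows that $I$ has a factor $4$. So $V$ has factors $1^t,4^b,6^c,14^d$ with
$b\ge2$. An element of order $5$ gives $t+2c+2d=7$, and hence $b+c+3d=5$. An element with eigenvalues
$\omega,\omega,\bar\omega,\bar\omega$ on $4$ gives $t+4c+6d\in\{9,15\}$, that is, $c+2d\in\{1,4\}$.
The only solution is $1^5,4^4,6$. Then the non-trivial factors of $I$ are at most two modules $4$, contrary
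to Lemma~\ref{count}.

For $A_7$, the modules $4$ and $6$ are outside the principal block, contrary to Lemma~\ref{count}.
For $A_6$, the value $f(5)=7$ gives factors $1^7,4^5$ or $1^3,4^2,8^2$. The modules $8$ are projective, and
at most half of the factors $4$ lie in $I$, so Lemma~\ref{count} fails again.

\subsection{The groups $A_5$, $L_2(8)$, $L_2(16)$ and $S_4(4)$}\label{sl2}
By Lemma~\ref{key}(c), $V_k$ has no non-zero submodule whose factors all have dimension at most $2$.
For $A_5$, removing the projective summands $4$ leaves such a submodule. For $L_2(8)$, Lemma~\ref{count}
shows that $I$ has a factor $6$, so all its factors are $1$ or $6$. As $6$ splits over $k$ into three
natural modules, $I\otimes k$ is such a submodule.

The irreducible modules of $L_2(16)$ over $k$ are the tensor products of distinct twists $2_i$ of the natural
module, with $i$ modulo $4$. Fixed spaces have the following dimensions.
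$$\begin{array}{l|ccccc}
&2_i&2_i\otimes2_{i+1}&2_i\otimes2_{i+2}&8&16\\\hline
\mbox{order }3&0&2&2&2&6\\
\mbox{order }5&0&0&2&2&4\\
\mbox{order }17&0&0&0&0&0
\end{array}$$
So any $L_2(16)$ in $3\udot G$ has $f(17)=3$ trivial factors. Comparing the first two rows, the number of
factors $2_i\otimes2_{i+1}$ and $16$ together is $1$ or $4$. The former occur in pairs, since $V$ is defined
over $\F_4$. As $f(5)=7$, the non-trivial factors are either
\begin{itemize}
\item the projective module $16$ and four modules $2_i$, or
\item four modules $2_i\otimes2_{i+1}$ and two modules $2_i\otimes2_{i+2}$.
\end{itemize}
If $S=L_2(16)$, the first case contradicts Lemma~\ref{key}(c) and the second contradicts Lemma~\ref{count}.

The modules $4$ for $S_4(4)$ restrict to $L_2(16)$ with factors $2_i$ or $2_i\otimes2_{i+2}$. So if
$S=S_4(4)$, then $V$ has a factor $16$. Then $t\ge3$ and $I$ has only one non-trivial factor, contrary to
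Lemma~\ref{count}.

\subsection{The groups $L_2(7)$, $L_2(11)$ and $L_2(27)$}
For $L_2(q)$ with $q\equiv3\pmod4$, the principal block has irreducible modules $1$, $W$, $W^*$, with
$\dim W=(q-1)/2$. The heart of the projective cover $P(W)$ is the direct sum of a trivial module and a
uniserial module with no trivial factor, and similarly for $P(W^*)$ \cite{Erd}. For $q=7,11,27$ these projective
modules have dimension $16,16,40$.

Remove all projective summands from the principal block component of $V$. What remains has no fixed vector, so
embeds in a direct sum of radicals of $P(W)$ and $P(W^*)$. All trivial factors of such a sum lie in its head.
As $V$ has no trivial quotient, what remains has no trivial factor. So $V$ has exactly $t$ summands $P(W)$ or
$P(W^*)$.

We now use $V\cong\bar V^*$. If $q=7$, then $\bar W^*=W^*\not\cong W$. So the factors $3$ occur in pairs, making
$t$ odd, and the summands also occur in pairs, making $t$ even. If $q=11$, the factors $12$ occur in pairs, so
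$t\ge2$ and $\dim V\ge32$. If $q=27$, then $t\ge1$ and $\dim V\ge40$.

\subsection{The groups $L_3(4)$, $U_5(2)$ and $U_3(8)$}
For $L_3(4)$, no module $W$ of dimension $8$ or $9$ is isomorphic to $\bar W^*$. So these factors occur in
pairs, and $t\ge9>f(5)$.

For $U_5(2)$ we have $t>0$, so $I$ has a factor $10$ by Lemma~\ref{count}. As $f(11)=2$, the factors of $V$ are
$1^2,5,10^2$. Then $\mathrm{diag}(\omega,\bar\omega,1,1,1)$ has a fixed space of dimension $13$, contrary to
(\ref{order3}).

For $U_3(8)$, let $y$ be the image of $\mathrm{diag}(\eta,\eta,\eta^{-2})$, where $\eta$ has order $9$. Then $y$
has order $3$, but its preimages in $SU_3(8)$ have order $9$. So every $U_3(8)$ in $G$ does lift to
$3\udot G$. Since $f(19)=0$, we have $t=0$ and $V$ is irreducible. Hence $V_k$ is either a tensor product of
three twists of the natural module, or the sum of three $9$-dimensional modules conjugate over $\F_4$.
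The eigenspaces of $y$ have dimensions $9,12,6$ in the first case, which is impossible, and $15,6,6$ in the
second. So $V_k$ is reducible and $y\in3A$.

The central torus $\ty{T_1}$ of $C_{\bG}(y)$ contains $y$ and has the same eigenspaces on $V_k$. Its conjugates
under $S$ therefore generate a connected $\sigma$-stable group $\mathbf X$ which contains $S$ and is reducible on
$V_k$. By Lemma~\ref{key}(a) and the Borel--Tits theorem, $\mathbf X$ is semisimple. A torus over $\F_2$ with a
rational point of order $19$ has dimension at least $\phi(18)=6$. So $\mathbf X$ has maximal rank, and is
$\ty{A_1A_5}$ or $\ty{A_2^3}$. The only form of either with order divisible by $19$ centralizes a $3G$ element,
contrary to (\ref{trivcent}).

\section{Simple subgroups that lift to triple covers}\label{covers}
Now suppose that $\hat S$ is perfect. By the Schur multipliers, $S$ is one of $A_6$, $A_7$, $L_3(4)$, $M_{22}$,
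$U_4(3)$, $U_6(2)$. In the first three, a Sylow subgroup $3^2$ has non-abelian preimage and is irreducible under
its normalizer. So by Lemma~\ref{nonab} all their elements of order $3$ are in $3B$.

\subsection{The group $A_6$}
The elements $x=(1,2,4)$ and $y=(1,2,3)(4,5,6)$ generate $A_6$, and $xy$ has order $4$. As $\Lie$ is self-dual,
Scott's inequality \cite{Scott} gives
$$78+2\dim C_\Lie(S)\ge\dim C_\Lie(x)+\dim C_\Lie(y)+\dim C_\Lie(xy)\ge30+30+78/4.$$
So $C_\Lie(S)$ is a non-zero restricted subalgebra, and contains $e\ne0$ with $e^{[2]}=0$ or $e^{[2]}=e$.
In the first case $e$ is nilpotent, and its stabilizer lies in a proper parabolic subgroup \cite{Kempf}.
In the second, $e$ is conjugate to an element of the root lattice modulo $2$. The Weyl group has two orbits on the
non-zero elements, and the stabilizers in $\bG$ are $\ty{D_5T_1}$ and $\ty{A_1A_5}$. Since $A_6$ does not embed
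in $\ty{A_1}$, it lies in a proper Levi subgroup. Both cases contradict Lemma~\ref{key}(a).

\subsection{The other five groups}
\begin{lemma}\label{73}
An element $z$ of class $7B$ lies in exactly one subgroup $K\cong7{:}3$ of $G$ whose elements of order $3$ are in
$3B$. Let $W$ be a $K$-invariant $3$-space of $V_k$ on which $z$ acts non-trivially. In a basis of eigenvectors of
$z$, the restriction of $\det$ to $W$ is a multiple of $w_1w_2w_3$. If it is zero, then $W$ is white.
\end{lemma}
\begin{proof}
Take $z\in K=7{:}3<L_3(4)=C_G(R)$. An element of order $3$ that acts non-trivially on $\langle z\rangle$ has the
form $yr$, with $y\in K$ of order $3$ and $r\in R$. The components of $y$ in two factors of $\ty{A_2^3}$ are
regular, so the trace of $yr$ on $\Lie$ is $8-1-1$ if $r=1$, and $-1-1-1$ otherwise. This proves the first claim.

In (\ref{three}), let $K$ act trivially on $X_1$. As $f(7B)=3$, the $K$-modules $X_2$ and $X_3$ are isomorphic,
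say to $X$. By symmetry we may suppose that $W\cong X$ rather than $X^*$. There is a unique copy $\phi(X)$ of $X$ in
$X\otimes X^*$, and it is spanned by the three matrix units that make up a cyclic permutation matrix. Hence
$$W=\{(0,\ \lambda\phi(w),\ w\otimes\xi):w\in X\}$$
for some $\lambda\in k$ and $\xi\in X_1^*$. On this space $\det$ is a non-zero multiple of $\lambda^3w_1w_2w_3$.
If $\lambda=0$, then $W$ consists of matrices of rank at most $1$ in a single summand, so is white.
\end{proof}

For $3\udot L_3(4)$ the faithful irreducible modules that could occur are $3,9,24$, on which an element of order
$5$ has fixed spaces of dimensions $1,1,4$. So $V$ has factors $3^6,9$. For the other four groups the available
dimensions are among $6,15,24$, so $V$ has factors $6^2,15$. The factor $9$ or $15$ splits off if it is a
submodule. So $V$ has an irreducible submodule $W$ of dimension $3$ or $6$ respectively.

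In each case an element of order $7$ has a $3$-dimensional fixed space, so is in $7B$. The groups $M_{22}$,
$U_4(3)$ and $U_6(2)$ contain $L_3(4)$, whose preimage acts faithfully on $W$ and so does not split. Thus in all
five cases $S$ contains a group $K$ as in Lemma~\ref{73}.

If $\dim W=3$, then $W$ is white, because $SL_3(4)$ does not preserve $w_1w_2w_3$. If $\dim W=6$, then
$\Lambda^2W$ is irreducible, since $15$ is the only odd dimension available. So there is no non-zero homomorphism
$\Lambda^2W\to W^*$, and the trilinear form $\langle u\times v,w\rangle$ vanishes on $W$. By Lemma~\ref{73},
$W\otimes k$ contains a white $3$-space. The map $\Lambda^2W\to V^*$ then has a non-zero kernel, so is zero.
In both cases $W\times W=0$, contrary to Lemma~\ref{key}(c).

\section{Subgroups isomorphic to $L_2(13)$ or $G_2(3)$}\label{last}
\begin{lemma}\label{l213}
All subgroups $L_2(13)$ of $G$ are conjugate in $\Gamma$, and their $7$-elements are in $7B$.
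\end{lemma}
\begin{proof}
Let $X$ be such a subgroup, lifted to $3\udot G$. From $f(13)=3$ and (\ref{order3}), its factors on $V$ are
$1,6^2,14$. So its $7$-elements are in $7B$. The factors $1$ and $14$ split off if they are submodules, so there is
an irreducible submodule $W$ of dimension $6$.

We claim that $W$ determines $X$. Let $Y$ be generated by all the subgroups $L_2(13)$ of $G$ that stabilize $W$.
Then $Y$ is generated by elements of order $13$, so a proper normal subgroup has order prime to $13$. Since
$C_G(13)=13$, such a subgroup has a fixed-point-free automorphism of order $13$, and is nilpotent by Thompson's
theorem. If it is non-trivial, then $X$ acts faithfully on an elementary abelian $p$-subgroup of $G$. For $p=2$ this
is impossible, as proper parabolic subgroups have order prime to $13$. For odd $p$ the rank is too small, being at
most $5$ if $p=3$ and at most $2$ otherwise. So $Y$ is simple. The only group in Table~\ref{deg} with order divisible
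by $13$ and a non-trivial projective representation of degree $6$ over $\F_4$ is $L_2(13)$. Hence $Y=X$.

We may suppose that $X$ contains the subgroup $B=13{:}6$ of a fixed Sylow normalizer $13{:}12$. Each non-trivial
eigenvalue of an element of order $13$ has multiplicity $2$ on $V$. So $V$ contains two copies of each of the two
absolutely irreducible $6$-dimensional $B$-modules, and these are projective. The candidates for $W$ thus form two
families, each a projective line over $\F_4$ with five members.

Now $C_\Gamma(B)\cong S_3$. Its involutions act semilinearly on $V$, and interchange the two families. Its element
$c$ of order $3$ preserves each family. If $c$ fixed $W$, it would normalize $X$ and centralize $B$, and so
centralize $X$. But then $X\le{}^3D_4(2)$, whose Sylow $13$-normalizer is only $13{:}4$. So $c$ moves $W$. An element
of order $3$ has at most one non-trivial orbit on five points. Hence the spaces $W$ that occur form a single orbit of
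$C_\Gamma(B)$, and so do the groups $X$.
\end{proof}

\begin{lemma}\label{g23}
All subgroups $G_2(3)$ of $G$ are conjugate in $\Gamma$.
\end{lemma}
\begin{proof}
Such a group $Y$ has a maximal subgroup $X\cong L_2(13)$. Take $z\in X$ of order $7$, and $K=7{:}3$ in $Y$ containing
$z$, so that $Y=\langle X,K\rangle$. By Lemmas~\ref{73} and \ref{l213}, it is enough to show that the elements of
order $3$ in $K$ are in $3B$.

The irreducible Brauer characters of $Y$ of degree at most $78$ are $1,14,64,\overline{64},78$. The traces $1$ and $0$
of elements of orders $7$ and $13$ show that $\Lie$ has factors $78$, or $14$ and a single $64$. The latter is
impossible, since $\Lie$ is self-dual and $64$ is not. Now $K$ lies in a subgroup $U_3(3)$ of $Y$. Restricting the
character of degree $14$ to $U_3(3)$ shows that the $3$-elements of $K$ are in the class $3E$ of $G_2(3)$. There the
character of degree $78$ has value $6$, as required.
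\end{proof}

By Sections~\ref{split} and \ref{covers}, $S$ is $L_2(13)$, $G_2(3)$, $O_7(3)$ or $Fi_{22}$. In the first two cases,
Lemmas~\ref{l213} and \ref{g23} put $S$ in a subgroup $Y\cong Fi_{22}$ such that every automorphism of $S$ is induced in
$N_\Gamma(Y)=\mathrm{Aut}(Y)$. By (\ref{trivcent}), $M\le N_\Gamma(Y)$. So in all four cases $M$ normalizes a subgroup
$O_7(3)$ or $Fi_{22}$, and is known by Lemma~\ref{o7}. This contradiction proves the following.

\begin{theorem}\label{allknown}
Every maximal subgroup of $A$ not containing $G$ is $N_A(H)$, where $H$ is its intersection with $G$ and is one of the
groups in Table~\ref{max}.
\end{theorem}

\section{Maximality}\label{conclusion}
It remains to justify the last column of Table~\ref{max}. If $N_A(H)$ is maximal then $A=G\,N_A(H)$, which means that
$A$ fixes the $G$-class of $H$. The groups $F_4(2)$, $Fi_{22}$ and $O_7(3)$ each form three classes permuted as $S_3$.
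(For $F_4(2)$ these correspond to the three cosets of $G$ that contain $2D$ elements.) So $G.2$ fixes one class of each,
and $G.3$ fixes none. Every other row of the table is a single class, fixed by $\Gamma$.

In $G$, the group $O_7(3)$ lies in $Fi_{22}$. In $G$ and $G.2$, the normalizer of $T$ lies properly in that of a subgroup
$O_7(3)$, by Lemma~\ref{o7}. The normalizer of ${}^3D_4(2){:}3$ lies properly in that of $F_4(2)$, since
${}^3D_4(2){:}3\times2<F_4(2)\times2$. This removes all the pairs $H$, $A$ that are not listed.

Suppose that a listed group $N_A(H)$ is not maximal. By Theorem~\ref{allknown}, $H$ lies properly in another group of the
table whose class is fixed by $A$. Parabolic subgroups are maximal, and otherwise Lagrange's theorem leaves only the
following cases.
\begin{itemize}
\item $N(3A)$, $N(3B)$ or $N(3C)$ lies in $Fi_{22}$. But no element of order $3$ in $Fi_{22}$ has centralizer of order
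divisible by $2^9$.
\item $N(R)$ lies in $F_4(2)$. But $F_4(2)$ has no element of order $35$.
\item $N(3B^2)$ lies in a group of the table with order divisible by $3^5.7$. But in none of the other such groups does an
element of order $7$ have centralizer of order divisible by $|3^2{:}Q_8|=72$.
\item $A\ge G.3$, and ${}^3D_4(2){:}3$ or $N(T)$ lies in $F_4(2)$, $Fi_{22}$ or $O_7(3)$. But $A$ fixes no class of these.
\item $A=G.2$, and $N_A(O_7(3))$ lies in $\mathrm{Aut}(Fi_{22})$. But the outer automorphism of $Fi_{22}$ interchanges its
two classes of $O_7(3)$.
\end{itemize}
This completes the proof of Theorem~\ref{main}.

\end{document}
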